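\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Integration on the quantum Euclidean sphere and space\\ for arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Euclidean sphere $S_q^{N-1}$ is shown to have exactly one
$O_q(N)$-invariant integral, up to a factor, for every $N\ge3$ and every
complex $q\neq0$, including all roots of unity. The integral is given by a
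product formula and is cyclic with respect to the $D$-matrix. We determine the
values of $q$ for which it is normalizable, nondegenerate or positive, and those
for which $SO_q(N)$ admits a second integral. Invariant symmetric tensors are
classified in every rank, with no assumption of analyticity. Stokes' theorem is
proved for all $q\ne\pm1$, and a converse when $q$ is not a root of unity.
\end{abstract}

\section{Introduction}

To write an action on a noncommutative space, one needs an integral which is
invariant, is cyclic in a suitable sense, and permits partial integration. For
the quantum Euclidean space and sphere \cite{FRT} and real $q>0$, such an
integral was studied by Steinacker \cite{Ste}, following work on Gaussian
integration such as \cite{Fio}. He proved that each even rank contains a unique
invariant symmetric tensor which is analytic in $q-1$, and he derived
positivity, a cyclic property and Stokes' theorem. Existence and uniqueness hold
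whenever $q$ is not a root of unity, by the harmonic decomposition of Noumi,
Umeda and Wakayama \cite{NUW}. The values on monomials are then known as well;
see \cite{NUW,IK}, and \cite{VS,MK} for even $N$.

These arguments use complete reducibility or an expansion around $q=1$. Neither
is available at a root of unity, where the known formulas can have poles. Yet
this is the case in which one expects a natural cutoff. In \cite{AdS} an integral
is defined for certain roots of unity on a sector of low degree, and in
\cite{GMS} on the $q$-deformed fuzzy two-sphere. For $N=4$ the sphere is the
quantum group $SL_q(2)$, which is known to have an integral at odd roots of unity
\cite{APW,AD}. An analogue for $N=3$ in positive characteristic, concerning
invariants in divided powers, appears in \cite{Tow}. Quantum symmetric spaces at
suitable odd roots of unity were recently shown to be finite projective modules
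over their Frobenius centers \cite{SZ}. We know of no earlier existence or
uniqueness theorem for the integral on the whole sphere, for general $N$, at
roots of unity.

In this paper we treat all $N\ge3$ and all $q\neq0$. We first show that every
even rank contains exactly one invariant symmetric tensor, whatever the value of
$q$. This gives a unique $O_q(N)$-invariant integral on the sphere, which is
always cyclic. At a root of unity $q\neq\pm1$ there are two possibilities. If
$N$ is even or $q$ has odd order, the integral is nondegenerate but gives the
sphere volume zero. If $N$ is odd and $q$ has even order, the volume is nonzero,
but the integral is supported on two matrix algebras. Exactly in this second
situation (and for $q=-1$ with $N$ odd), $SO_q(N)$ has one more invariant
integral. We then pass to Euclidean space and to forms, and obtain Stokes'
theorem with and without boundary terms.

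The main difficulty is uniqueness, since new invariants may appear at special
values of $q$. We exclude them by labelling monomials with finite sets of
numbers. Invariance then gives relations with two or three terms, which can be
solved over the local ring at $q$. One question remains open here: the converse
of Stokes' theorem is proved only away from roots of unity.

\section{Invariant symmetric tensors}

We first fix the notation. Let $N=2n+\epsilon\ge3$ with $\epsilon\in\{0,1\}$,
$q=v^2$ and $p=q^{-2}$. For half-integers $m$, $p^m$ means $q^{-2m}$. In the
generators of Hawkins and Landi \cite{HL}, quantum Euclidean space is the algebra
$P$ generated by $x_i,y_i$ $(1\le i\le n)$ and, for odd $N$, by $x_0=y_0$, with
\begin{gather}
x_ix_j=qx_jx_i,\quad y_jy_i=qy_iy_j\quad(i<j),\qquad
y_ix_j=qx_jy_i\quad(i\ne j),\label{rel1}\\
y_ix_i=s_i-s_{i-1},\qquad x_iy_i=s_i-ps_{i-1}\qquad(i\geq1).\label{rel2}
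\end{gather}
Here $s_0=x_0^2$ for odd $N$, $s_0=0$ for even $N$, and the first equation in
(\ref{rel2}) defines $s_i$. The element $s_j$ commutes with $x_i,y_i$ for
$i\le j$, while
\begin{equation}\label{rel3}
x_is_j=p\,s_jx_i,\qquad y_is_j=p^{-1}s_jy_i\qquad(i>j).
\end{equation}
The coordinates $x^1,\dots,x^N$ of \cite{FRT,Ste} are multiples of
$y_n,\dots,y_1,(x_0),x_1,\dots,x_n$. The factors are powers of $v$, except for a
factor $(1+q^{-1})^{1/2}$ in the case of $x_0$, and $r^2=(1+q^{N-2})s_n$. The
projectors of the $\hat R$-matrix and $r^2$ degenerate at some roots of unity.
The relations above and the central element $s_n$ do not, and we use them for all
$q$.

$P$ is an iterated Ore extension, so the ordered monomials form a basis. Give
$x_i$ and $y_i$ the weights $e_i$ and $-e_i\in\mathbb Z^n$, and $x_0$ the weight
$0$. Let $P^d$ be the part of degree $d$ and $P_\lambda$ the part of weight
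$\lambda$. By (\ref{rel2}), $P_0$ is the commutative polynomial algebra in
$s_1,\dots,s_n$ and, for odd $N$, $x_0$. Each $P_\lambda$ is free over $P_0$ with
generator $w_\lambda=w_n\cdots w_1$, where $w_i=x_i^{\lambda_i}$ or
$y_i^{-\lambda_i}$ according to the sign of $\lambda_i$.

In our normalization, the standard action of $U_q(so(N))$ is given by
$E(fg)=(Ef)(Kg)+fEg$, $F(fg)=(Ff)g+(K^{-1}f)Fg$ and the following nonzero values
on generators. For $1\le i<n$, $K_i=q^{\lambda_{i+1}-\lambda_i}$ and
\[
E_ix_i=x_{i+1},\quad E_iy_{i+1}=-q^{-1}y_i,\quad
F_ix_{i+1}=x_i,\quad F_iy_i=-qy_{i+1}.
\]
For odd $N$, $K_0=q^{\lambda_1}$ and
\[
E_0x_0=x_1,\quad E_0y_1=-q^{-1}(1+q^{-1})x_0,\quad
F_0x_1=(v+v^{-1})x_0,\quad F_0x_0=-v^3y_1 .
\]
For even $N$, the operators $E_0,F_0,K_0$ are the conjugates of $E_1,F_1,K_1$ by
the reflection $x_1\leftrightarrow y_1$.

Put $(a)_\tau=1+\tau+\dots+\tau^{a-1}$. Let $\tau_i=p$, except that
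$\tau_0=q^{-1}$ for odd $N$. The divided powers
$E_i^{(j)}=E_i^j/(j)_{\tau_i}!$ and $F_i^{(j)}=F_i^j/(j)_{\tau_i}!$ are those of
Lusztig \cite{Lus} up to powers of $v$. They act on $P$ with coefficients in
$\C[v^{\pm1}]$, hence for every $q$. We call a linear functional \emph{invariant},
or $SO_q(N)$-invariant, if it vanishes on all nonzero weights and on the images
of all $E_i^{(j)},F_i^{(j)}$ with $j\ge1$. This is invariance under the
restricted quantum group, as in \cite{AdS}. For real $q>0$ it is invariance under
the coaction of $SO_q(N)$. For $O_q(N)$ we also require invariance under
$x\mapsto-x$ if $N$ is odd, and under $x_1\leftrightarrow y_1$ if $N$ is even. The
last condition is automatic, because this reflection fixes $P_0$ pointwise. An
invariant symmetric tensor of rank $d$ is the same thing as an invariant
functional on $P^d$.

Now fix $q_0=v_0^2\ne0$, and let $v$ be a variable for the rest of this section.
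Let $\cO$ be the ring of rational functions of $v$ which are regular at $v_0$. Its
maximal ideal is generated by $\pi=q-q_0$. We consider $P$ over $\cO$. Let
$\cN_i\subset P_0$ be the weight zero part of the sum of the images of all
$E_i^{(j)},F_i^{(j)}$, and let $\cN=\sum_i\cN_i$. The invariant functionals at
$q_0$ are the linear forms on $P_0/(\cN+\pi P_0)$. For even $N$ we have
$\cN_0=\cN_1$, so the index $i=0$ is needed only for odd $N$.

For a fixed $i$ we use the following abbreviations:
\[
\begin{array}{c|ccccc}
 & z & X & Y & b & c\\ \hline
i\ge1 & s_i & y_ix_{i+1} & y_{i+1}x_i & s_{i+1}+ps_{i-1} & ps_{i+1}s_{i-1}\\
i=0 & x_0 & x_1 & qy_1 & 0 & -s_1
\end{array}
\]
Then $P_0=\cR[z]$, where $\cR$ is the polynomial ring over $\cO$ in the remaining
generators. These are annihilated by $E_i$ and $F_i$, so $\cN_i$ is a graded
$\cR$-submodule. Define $H_a\in\cR$ by $H_{-1}=0$, $H_0=1$ and
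$H_{a+1}=bH_a-cH_{a-1}$. Explicitly,
\[
H_a=\sum_{j=0}^a p^js_{i-1}^js_{i+1}^{a-j}\quad(i\ge1),\qquad
H_{2a}=s_1^a,\quad H_{2a+1}=0\quad(i=0).
\]
Let $\eta_i:P_0\to\cR[\pi^{-1}]$ be the $\cR$-linear map with
$\eta_i(z^a)=H_a/(a+1)_{\tau_i}$.

\begin{lemma}\label{rankone}
(a) $\cN_i\subset\ker\eta_i$. Equality holds, except possibly in odd degree when
$i=0$ and $q_0$ has even order.

(b) Let $i=0$, let $q_0$ have even order $e$, and let $a$ be odd. If $e\nmid a+1$,
then $z^a\in\cN_0$. Otherwise
$z^a\equiv\gamma_a\,s_1^{(a+1-e)/2}z^{e-1}$ modulo $\cN_0$ for some
$\gamma_a\in\cO$.
\end{lemma}

\begin{proof}
We drop the index $i$ and write $(a)=(a)_\tau$. In both rows of the table, $b$ and
$c$ commute with $X,Y,z$, and (\ref{rel1})--(\ref{rel3}) give
\begin{gather*}
Xz=\tau zX,\qquad zY=\tau Yz,\qquad \tau XY=-\tau^2z^2+\tau bz-c,\\
Ez=X,\qquad EY=b-(1+\tau)z,\qquad KY=\tau Y .
\end{gather*}
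Hence $Ez^a=(a)z^{a-1}X$ and
\begin{equation}\label{E1}
E(z^aY)=-(a+2)z^{a+1}+(a+1)\,bz^a-(a)\,cz^{a-1}.
\end{equation}
Over $\C(v)$, complete reducibility for $U_q(sl_2)$ shows that the images of $E$
and $F$ have the same weight zero part, namely $E(P_0Y)$. Since $\eta$ annihilates
(\ref{E1}), we get $\cN_i\subset\ker\eta$. By induction on $a$, (\ref{E1}) also
gives
\begin{equation}\label{E2}
(a+1)z^a\equiv H_a \pmod{\cN_i}.
\end{equation}
If all $(a+1)$ are units of $\cO$, then $f\equiv\eta(f)$ for all $f\in P_0$, and
we are done.

Otherwise $\tau$ has a finite order $e\ge2$ at $q_0$. Then $(a)$ has a simple zero
if $e\mid a$, and is a unit if not. The same rules as above give
\[
E(z^aY^j)=\bigl(-\tau^{1-j}(a+2j)\,z^{a+1}+\dots\bigr)Y^{j-1},
\]
where the dots denote lower powers of $z$ with coefficients in $\cO[b,c]$. Indeed,
the leading coefficient is $-\tau^{j+1}(a)-\tau^{1-j}(2j)$. Iterating, we find for
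$a\ge e$ that
\[
E^{(e)}(z^{a-e}Y^e)=\text{unit}\cdot\binom{a+e}{e}_{\!\tau}z^a+
\text{lower powers of }z .
\]
At a primitive $e$-th root of unity this binomial coefficient equals
$\lfloor a/e\rfloor+1\neq0$. So it is a unit, and $z^a$ can be reduced to lower
powers. The powers $z^a$ with $a<e-1$ are reduced to $\cR$ by (\ref{E2}).
Therefore every $f\in P_0$ is congruent to some $f_0+f_1z^{e-1}$ with
$f_0,f_1\in\cR$. For $i=0$ the reduction of $z^a$ takes place in $\cO[s_1,z]$ and
preserves the degree. Together with (\ref{E2}), this proves (b).

Now let $\eta(f)=0$, so that $(e)f_0+H_{e-1}f_1=0$. If $i\ge1$ or $e$ is odd, then
$H_{e-1}$ is nonzero in the domain $\cR/\pi\cR$. Hence $f_1=(e)f_2$ and
$f_0=-H_{e-1}f_2$ for some $f_2\in\cR$, and $f\in\cN_i$ by (\ref{E2}). If $i=0$,
$e$ is even and $f$ has even degree, we can take $f_1=0$, and then $f_0=0$.
\end{proof}

To combine the different $i$, we relabel the monomials of $P_0$. Consider
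$x_0^{2a_0}s_1^{a_1}\cdots s_n^{a_n}$ of degree $d$, where $2a_0$ is an integer and
$a_0=0$ for even $N$. Put
\begin{equation}\label{sites}
m_j=j+\tfrac{\epsilon}{2}+a_0+\dots+a_j,\qquad M=\{m_j:\ 1-\epsilon\le j<n\}.
\end{equation}
Then $m_n=(N+d)/2$, and $M$ has $k=n-1+\epsilon$ elements. We call the positive
numbers $m_n-1,m_n-2,\dots$ the \emph{sites} of degree $d$. The monomials of
degree $d$ correspond bijectively to the sets $M$ of $k$ sites, and we write them
as $[M]$. Multiplication by $s_n$ does not change $M$. A site $m$ is
\emph{special} if $q_0^{2m}=1$. Let $\chi(M)=1$ if all sites in $M$ are special,
and $\chi(M)=0$ otherwise.

Define a functional $h$ over $\C(v)$ which vanishes in odd degree and on nonzero
weights, and in even degree is given by
\begin{equation}\label{h}
h[M]=\prod_{m\in M}\frac1{1-p^m}.
\end{equation}
This is a form of the known integral for generic $q$ \cite{NUW,IK,MK}. Its
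invariance is checked again below.

\begin{prop}\label{even}
For every $q_0\ne0$ and every even $d$, there is up to a factor exactly one
nonzero invariant functional on $P^d$ at $q=q_0$. It is the value at $q_0$ of
$\pi^{\nu_d}h$, where $\nu_d$ is the minimum of $k$ and the number of special
sites of degree $d$.
\end{prop}

\begin{proof}
First let $m_{i-1}=\mu$ and $m_i=\mu'$ be neighbouring elements of $M$, and let
$T$ consist of the others. The formula for $H_a$ says that
\begin{equation}\label{eta1}
(p^\mu-p^{\mu'})\,\eta_i[T,\mu,\mu']=
\sum_{m=\mu}^{\mu'-1}(p^m-p^{m+1})\,[T,m,m+1].
\end{equation}
One index remains, namely $i=1-\epsilon$. Let $\mu$ be the smallest element of $M$
and $\mu_0$ the smallest site. For even $d$ we get
\begin{equation}\label{eta2}
(1-p^\mu)\,\eta_{1-\epsilon}[T,\mu]=(1-p^{\mu_0})\,[T,\mu_0].
\end{equation}
Since
\[
\frac{p^\mu-p^{\mu'}}{(1-p^\mu)(1-p^{\mu'})}=\frac1{1-p^\mu}-\frac1{1-p^{\mu'}},
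\]
these equations give $h\circ\eta_i=h$ for all $i$. So $h$ vanishes on $\cN$.

By (\ref{eta1}) and (\ref{eta2}), each of the following elements lies in the
kernel of some $\eta_i$:
\begin{gather}
(1-p^\mu)[T,\mu]-(1-p^{\mu'})[T,\mu'],\label{two}\\
(p^\mu-p^{\mu'})[T,\mu,\mu']+(p^{\mu'}-p^{\mu''})[T,\mu',\mu'']
+(p^{\mu''}-p^{\mu})[T,\mu,\mu''].\label{three}
\end{gather}
In (\ref{two}), $d$ is even and $\mu,\mu'$ lie below all of $T$. In (\ref{three}),
$d$ is arbitrary, $\mu<\mu'<\mu''$, and $T$ does not meet the interval
$[\mu,\mu'']$. Each coefficient has at most a simple zero at $q_0$. If all
coefficients in one of these expressions vanish at $q_0$, we divide it by $\pi$.
From now on (\ref{two}) and (\ref{three}) are understood in this divided form. By
Lemma \ref{rankone}, they still belong to $\cN$.

Let $\Sigma$ be a finite initial segment of the sites. Call a $j$-element subset
of $\Sigma$ \emph{optimal} if it contains as many special sites as possible, that
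is, if the product (\ref{h}) has a pole of maximal order. We claim the following.
If elements $[M]$ of an $\cO$-module, indexed by the $j$-element subsets of
$\Sigma$, satisfy the relations (\ref{two}) and (\ref{three}), then
\begin{equation}\label{claim}
[M]=\frac{h[M]}{h[M_*]}\,[M_*]\qquad\text{for all $M$ and all optimal $M_*$}.
\end{equation}
It is enough to find one $M_*$ for which (\ref{claim}) holds with all coefficients
in $\cO$. We use induction on $|\Sigma|$. For $j=1$ the claim is (\ref{two}), and
for $j=|\Sigma|$ it is trivial. So let $2\le j<|\Sigma|$, let $\mu''$ be the
largest site in $\Sigma$, and put $\Sigma'=\Sigma\setminus\{\mu''\}$.

Choose an optimal $j$-element subset $M_1\subset\Sigma'$ whose nonspecial sites, if
there are any, are the largest nonspecial sites of $\Sigma'$. It has the following
property: if it contains a nonspecial site, then it contains all larger sites of
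$\Sigma'$. Pick $u\in M_1$, nonspecial if possible, and put
$M_2=(M_1\setminus\{u\})\cup\{\mu''\}$. The set $M_1\setminus\{u\}$ is again
optimal in $\Sigma'$. By induction, (\ref{claim}) holds with $M_*=M_1$ for the
sets which omit $\mu''$, and with $M_*=M_2$ for those which contain it.

Apply (\ref{three}) to the two largest sites $\mu<\mu'$ of $M_1$ and to $\mu''$.
It becomes $\alpha[M_1]=\beta[M_2]$ with $\alpha,\beta\in\cO$, where $\alpha$ is
the first coefficient of the divided relation. Since $h$ satisfies all the
relations used,
\[
\beta=\alpha\,\frac{h[M_1]}{h[M_2]}=\alpha\,\frac{1-p^{\mu''}}{1-p^u}.
\]
It suffices to show that $\alpha$ or $\beta$ is a unit. Suppose that $\alpha$ is
not. Then no division has taken place, $\alpha$ has a simple zero, and
$p^\mu=p^{\mu'}\ne p^{\mu''}$ at $q_0$. In particular $p\neq1$ at $q_0$. So
$\mu+1$ lies strictly between $\mu$ and $\mu'$ and does not belong to $M_1$. By the
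property of $M_1$, all its sites up to $\mu$ are special. Then $\mu'$ is special
too, and $\mu''$ is not. Hence $u$ is special and $\beta$ is a unit. This proves
the claim.

It follows that $P_0^d$ modulo $\cN$ is generated by a single optimal $[M_*]$. The
map $\pi^{\nu_d}h$ takes values in $\cO$ and sends this generator to a unit. So
the quotient is free of rank one, and its reduction modulo $\pi$ has dimension
one.
\end{proof}

\section{Integral on the quantum sphere $S_q^{N-1}$}

From now on $q$ denotes the complex number $q_0$. The quantum sphere is the algebra
$A=P/(s_n-1)$. It is graded by weight and by the parity of the degree, and $A_0$
has the basis $[M]$. There are three cases to distinguish:
\begin{itemize}
\item[(G)] $q$ is not a root of unity.
\item[(R)] $q$ is a root of unity, and $N$ is even or $q$ has odd order.
\item[(F)] $N$ is odd, and $q$ is a root of unity of even order.
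\end{itemize}
In the last two cases, let $\ell$ be the order of $q^2$. Special sites of even
degree occur only in case (R), where they form an infinite arithmetic progression
with step $\ell$. The $D$-matrix of \cite{Ste} is the automorphism
\[
Dx_i=q^{2i-2+\epsilon}x_i,\qquad Dy_i=q^{2-2i-\epsilon}y_i\quad(i\ge1),\qquad
Dx_0=x_0 .
\]
For real $q$, the star structure is $\overline{x_i}=y_i$.

\begin{theorem}\label{main}
For every $N\ge3$ and every complex $q\ne0$, there is up to a factor exactly one
nonzero $O_q(N)$-invariant functional on $A$. It vanishes in odd degree and on
nonzero weights, and in even degree it is given by
\begin{equation}\label{int}
\av{[M]}_t=\prod_{m\in M}\frac1{1-q^{-2m}}\ \ \text{in cases (G), (F)},\qquad
\av{[M]}_t=\chi(M)\prod_{m\in M}\frac1m\ \ \text{in case (R)}.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] $\av{fg}_t=\av{g\,Df}_t$ for all $f,g\in A$.
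\item[(ii)] In cases (G) and (F), $\av1_t\ne0$. In case (R), the lowest degree in
which the integral is nonzero is $(N-2)(\ell-1)$. In particular, it is then
normalizable only if $q^2=1$.
\item[(iii)] In cases (G) and (R), the pairing $\av{fg}_t$ is nondegenerate. In
case (F), its radical $J$ is an ideal with
$A/J\cong\mathrm{Mat}_{\ell^n}(\C)\oplus\mathrm{Mat}_{\ell^n}(\C)$.
\item[(iv)] For real $q$, $\overline{\av f_t}=\av{\bar f}_t$. The form
$\av{\bar ff}_t/\av1_t$ is positive definite if and only if $q>0$ or $N$ is even.
\end{itemize}
\end{theorem}

\begin{proof}
The images of the $P^d$ with $d$ even form an increasing sequence which exhausts
the even part of $A$. For large $d$, $\nu_d$ equals $k$ in case (R) and $0$
otherwise. At a special site, $(1-p^m)/\pi$ has the value $2m/q$. So for large $d$,
the functional of Proposition \ref{even} is a multiple of (\ref{int}). This gives
existence and uniqueness on the even part. On the odd part, an $O_q(N)$-invariant
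functional vanishes: for odd $N$ because of $x\mapsto-x$, and for even $N$ because
the weight zero does not occur.

For (i), we may take $f$ to be a generator and $g$ of the opposite weight. The case
$f=x_0$ is clear, since $A_0$ is commutative. Let $s$ be a monomial in $A_0$ with
$m_{i-1}=\mu$. By (\ref{rel1})--(\ref{rel3}),
\[
x_iy_is=(s_i-ps_{i-1})s,\qquad y_is\,Dx_i=p^{-\mu}(s_i-s_{i-1})s .
\]
So for $f=x_i$, $g=y_is$, and likewise for $f=y_i$, $g=sx_i$, we have to show that
\begin{equation}\label{cyc}
(1-p^\mu)\av{s_is}_t=(1-p^{\mu+1})\av{s_{i-1}s}_t .
\end{equation}
For even $N$ and $i=1$, both sides vanish because $\mu=0$ and $s_0=0$. Otherwise
the sets of $s_is$ and $s_{i-1}s$ differ only in that $\mu$ is replaced by
$\mu+1$. Then (\ref{cyc}) is evident from (\ref{int}); in case (R), both sides are
zero.

For (ii), only case (R) needs a proof. The $k$-th special site is $(N-2)\ell/2$.
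It is a site of degree $d$ if and only if $(N-2)\ell/2\le(N+d)/2-1$, which means
$d\ge(N-2)(\ell-1)$.

We turn to (iii). By (i), the radical $J$ is a two-sided ideal, and it is graded by
weight and parity. Suppose that $J\ne0$ in case (G) or (R). The element
$w_\lambda w_{-\lambda}$ is a nonzero multiple of a product of factors
$s_i-p^js_{i-1}$, so it is nonzero in the domain $A_0$. Multiplying by
$w_{-\lambda}$, and by $x_0$ if necessary, we find an even element
$0\ne\phi\in J\cap A_0$. Multiplication by an even monomial shifts the sites $m_j$
by nonnegative integers $\delta_j$, and different monomials give different vectors
$\delta$. Let $\phi_\delta$ be the corresponding coefficients of $\phi$.

In case (G), the equations $\av{\phi\,[M]}_t=0$ say that
\[
\sum_\delta\phi_\delta\prod_j\frac1{1-p^{\delta_j}T_j}
\]
vanishes at all points $T_j=p^{m_j}$. These points are Zariski dense in $\C^k$, and
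the products are linearly independent rational functions. So $\phi=0$, a
contradiction. In case (R), fix $\delta^0$ with $\phi_{\delta^0}\ne0$, and use only
those $M$ for which all $m_j+\delta^0_j$ are special. They again form a Zariski
dense set. On this set
\[
\sum_{\delta\equiv\delta^0\bmod\ell}\phi_\delta\prod_j\frac1{m_j+\delta_j}=0,
\]
which gives the same contradiction.

In case (F), we truncate the representations of \cite{HL}. Take basis vectors
$\ket\kappa$ with $\kappa=(\kappa_0,\dots,\kappa_{n-1})$ and
$0\le\kappa_j<\ell$; vectors outside this range are zero. Put
$L_i=\kappa_i+\dots+\kappa_{n-1}$, and let $1_j$ be the unit vector in position
$j$. Define $\psi_\pm$ by
\begin{gather*}
x_0\ket\kappa=\pm q^{-L_0}\ket\kappa,\qquad
y_i\ket\kappa=q^{-L_i}\ket{\kappa+1_{i-1}},\\
x_i\ket\kappa=q^{-L_i}(1-p^{\kappa_{i-1}})\ket{\kappa-1_{i-1}} .
\end{gather*}
Since $p^\ell=1$, the relations (\ref{rel1}) and (\ref{rel2}) hold, with
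$s_j\ket\kappa=p^{L_j}\ket\kappa$. The joint eigenvalues of $x_0$ and the $s_j$
separate all $2\ell^n$ basis vectors of $\psi_+\oplus\psi_-$, and the $x_i,y_i$
connect the basis vectors of each summand. So $\psi_+\oplus\psi_-$ maps $A$ onto
the sum of two full matrix algebras, and $A_0$ onto the diagonal matrices.

Let $\Gamma\ket\kappa=\prod_jp^{(j+1/2)\kappa_j}\ket\kappa$. Then
$\Tr\Gamma\psi_\pm$ vanishes on nonzero weights. Using $q^\ell=-1$, we find
\begin{equation}\label{trace}
\Tr\Gamma\psi_\pm[M]=(\pm1)^{2a_0}\prod_{m\in M}\sum_{j=0}^{\ell-1}p^{mj}=
\begin{cases}2^n\av{[M]}_t&\text{in even degree},\\
\pm\ell^n\chi(M)&\text{in odd degree}.\end{cases}
\end{equation}
Thus $2^{n+1}\av f_t=\Tr\Gamma\psi_+(f)+\Tr\Gamma\psi_-(f)$. As $\Gamma$ is
invertible, $J=\ker\psi_+\cap\ker\psi_-$.

Finally we prove (iv). Reality holds because the $[M]$ are self-adjoint and have
real integrals. For $q>0$, the normalized form is nonnegative by
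\cite[Theorem 2.3]{Ste}, hence definite by (iii) and the Cauchy--Schwarz
inequality. Let $N$ be even, and write $f=\sum w_\lambda f_\lambda$ with
$f_\lambda\in A_0$. Then
$\av{\bar ff}_t=\sum\av{\bar f_\lambda\,\bar w_\lambda w_\lambda\,f_\lambda}_t$.
The product $\bar w_\lambda w_\lambda$ can be computed from (\ref{rel2}) and
(\ref{rel3}) alone. So this expression depends on $q$ only through $p$, and the
case $q<0$ follows from the case $q>0$. If $N$ is odd and $q<0$, then
$\av{x_ny_n}_t=q^{N-2}\av{y_nx_n}_t$ with $q^{N-2}<0$, which excludes
definiteness.
\end{proof}

The divided powers cannot be omitted from the definition of invariance. In case
(R) with $\ell>1$, all $E_i$ and $F_i$ annihilate $s_{n-1}^\ell$. So
$f\mapsto\av{s_{n-1}^\ell f}_t$ vanishes on their images, and by (iii) it is not a
multiple of the integral.

It remains to consider odd rank, which is where $SO_q(N)$ and $O_q(N)$ differ.

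\begin{prop}\label{odd}
Let $d$ be odd. There is a nonzero $SO_q(N)$-invariant functional on $P^d$ if and
only if we are in case (F) and $d>(N-1)(\ell-1)$. It is then a multiple of
$[M]\mapsto\chi(M)$. Consequently, the $SO_q(N)$-invariant functionals on $A$ form
a space of dimension two in case (F), and of dimension one otherwise.
\end{prop}

\begin{proof}
For even $N$, $P_0^d=0$. For odd $N$, $\eta_0$ vanishes on $P_0^d$, so Lemma
\ref{rankone}(a) leaves only case (F). Here the sites of odd degree are integers,
and the special ones are the multiples of $\ell$. There are at least $n$ of them
exactly when $d>(N-1)(\ell-1)$.

We first prove existence. Invariance of the integral gives
$\av{(uf)g}_t=\av{f\,(S(u)g)}_t$ for $u$ in the restricted quantum group, with
antipode $S$. So $J$ is a submodule and $A/J$ is a module algebra. Its two minimal
central idempotents $\theta_\pm$ have weight zero, because they are diagonal. Let
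$\theta$ be one of them, and suppose that $E_i^{(j')}\theta=0$ for $0<j'<j$. The
coproduct gives
\[
E_i^{(j)}\theta=E_i^{(j)}(\theta^2)=2\theta\,E_i^{(j)}\theta .
\]
Since $1-2\theta$ is invertible, $E_i^{(j)}\theta=0$. The same holds for
$F_i^{(j)}$. Hence $f\mapsto\av{(\theta_+-\theta_-)f}_t$ is invariant. By
(\ref{trace}), it is a nonzero multiple of $\chi$ in odd degree.

Now let $\phi$ be any invariant functional on $P^d$, and let $\mu$ lie below $T$.
By Lemma \ref{rankone}(b), $\phi[T,\mu]=0$ if $\mu$ is not special. If it is
special, then $\phi[T,\mu]=\gamma_{2\mu-1}\,\phi[T,\ell]$, where the constant does
not depend on $\phi$, $T$ or $d$. Taking $\phi=\chi$ in a large degree shows that
its value at $q$ is $1$.

We show by induction on $j$ that, if the $k-j$ largest sites are held fixed, then
$\phi$ is a multiple of $\chi$ as a function of the other $j$. The case $j=1$ has
just been done. For $j\ge2$, induction gives $\phi[M',m]=\chi(M')\Psi(m)$, where
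$m$ is the largest of the $j$ sites and the fixed sites are suppressed. Only
$m>(j-1)\ell$ matters. We apply (\ref{three}) with
$T=\{\ell,2\ell,\dots,(j-2)\ell\}$ in addition to the fixed sites.

If $m$ is not special, then $\ell>1$, and we use the triple
$(j-1)\ell-1,\ (j-1)\ell,\ m$. Two terms vanish, and the third gives
$(1-p^m)\Psi(m)=0$. If $m>j\ell$ is special, we use the triple $\mu=(j-1)\ell$,
$\mu'=j\ell$, $m$. The divided relation reads
\[
(\mu'-\mu)\Psi(\mu')+(m-\mu')\Psi(m)+(\mu-m)\Psi(m)=0,
\]
so $\Psi(m)=\Psi(j\ell)$. This completes the induction, and $j=k$ gives
uniqueness. The statement about $A$ follows by letting $d$ grow, as in Theorem
\ref{main}.
\end{proof}

\section{Integral over quantum Euclidean space}

For the rest of the paper let $q^2\ne1$. We use the coordinates $x^i$, the metric
$g^{ij}$ and the covariant derivatives of \cite{OZ,Ste}, which satisfy
\[
\partial^ix^j=g^{ij}+q(\hat R^{-1})^{ij}_{ab}\,x^a\partial^b,\qquad
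\partial^is_n=q^2s_n\partial^i+q^{2-N}x^i .
\]
Rescale the middle coordinate and its derivative as in Section 2. Then all matrix
elements of the $\partial^i$ on $P$ are rational in $v$ and regular for
$q\neq0,-1$. This defines the derivatives for complex $q$.

Let $\varrho$ be the central radius, with $\varrho^2=s_n$. Let $\cG$ be an algebra
of functions of $\varrho$ which is stable under multiplication by $\varrho^{\pm1}$
and under $\varrho\mapsto q^{\pm1}\varrho$. A function on quantum Euclidean space
is a finite sum $\Phi$ of terms $g(\varrho)f$ with $g\in\cG$ and $f\in P$. Writing
$x^i=\varrho\,t^i$, we regard it as an element of $\cG\otimes A$, so that
$\av\Phi_t\in\cG$. The derivatives act by
\begin{equation}\label{der}
\partial^i\bigl(g(\varrho)f\bigr)=g(q\varrho)\,\partial^if+
q^{2-N}\,\frac{g(q\varrho)-g(\varrho)}{(q^2-1)\varrho^2}\,x^if .
\end{equation}
We shall use the harmonic decomposition \cite{NUW}, see also
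\cite[Section IV]{IK}: if $q$ is not a root of unity, then
$P^d=\bigoplus_a s_n^a\cH_{d-2a}$, where $\cH_l$ is the irreducible module with
highest weight vector $x_n^l$.

\begin{lemma}\label{div}
Let $G^i(\varrho)=\varrho^{N-2}\av{x^i\Phi}_t(\varrho)$. Then
\begin{equation}\label{diveq}
\varrho^N\av{\partial^i\Phi}_t(\varrho)=
\frac{q^{2-N}}{q^2-1}\bigl(G^i(q\varrho)-G^i(\varrho)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{der}), it is enough to show that for $f\in P^d$, on the unit sphere,
\begin{equation}\label{divpol}
\av{\partial^if}_t=q^{2-N}\,\frac{q^{d+N-1}-1}{q^2-1}\,\av{x^if}_t .
\end{equation}
For even $d$ both sides vanish. Let $d=2a+1$, and first take $q>0$ and the
functional $h$. Both sides are invariant pairings of $P^d$ with the vector
representation. So they vanish on all summands of $P^d$ except $s_n^a\cH_1$.
Invariance and $g_{ij}g^{ij}=(1+q^{2-N})(q^N-1)/(q^2-1)$ give
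\[
h(x^ix^j)=q^{N-2}\,\frac{q^2-1}{q^N-1}\,g^{ij}h(1).
\]
For $f=s_n^ax^j$, both sides of (\ref{divpol}) therefore equal
$g^{ij}h(1)(q^{2a+N}-1)/(q^N-1)$. Thus (\ref{divpol}) holds for $h$ as an identity
of rational functions of $v$. Multiply it by $\pi^k$ in case (R), and evaluate at
the given $q$.
\end{proof}

Following \cite{Ste}, we choose a linear functional $\av{\ }_\varrho$ on $\cG$ and
put $\av\Phi_x=\av{\varrho^{N-1}\av\Phi_t}_\varrho$.

\begin{theorem}\label{euclid}
For every $q\neq0,\pm1$, this integral is invariant and satisfies
$\av{\Phi\Phi'}_x=\av{\Phi'\,D\Phi}_x$. Stokes' theorem $\av{\partial^i\Phi}_x=0$
holds for all $i$ and $\Phi$ if and only if
\begin{equation}\label{scal}
\av{g(q\varrho)}_\varrho=q^{-1}\av{g(\varrho)}_\varrho\qquad\text{for all }g\in\cG .
\end{equation}
\end{theorem}

\begin{proof}
The first two statements follow from Theorem \ref{main}, since $\varrho$ is central
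and invariant. By (\ref{diveq}), $\av{\partial^i\Phi}_x$ is a nonzero multiple of
$\av{qg(q\varrho)-g(\varrho)}_\varrho$ with $g=G^i/\varrho$. Every $g\in\cG$ arises
in this way, because $\av{x^if}_t\neq0$ for some $i$ and some homogeneous $f$.
\end{proof}

For $|q|\ne1$, Jackson sums satisfy (\ref{scal}). For $|q|=1$ one can integrate
along a circle centered at $\varrho=0$. If $q$ has finite order $e$, the finite sum
$\sum_{j=0}^{e-1}q^jg(q^j\varrho_0)$ also satisfies it.

\section{Integration of forms}

The differentials obey $x^i\dd x^j=q\hat R^{ij}_{ab}\,\dd x^ax^b$ and
$\varrho\,\dd x^i=q\,\dd x^i\varrho$. Ordered products of distinct differentials
form a basis of the exterior algebra, with reordering rules which are Laurent
polynomials in $v$ \cite[Section 3]{Fio2}. So the calculus of \cite{Ste} and its
algebraic identities extend to all $q^2\ne1$. We have $\dd=\dd x^i\partial_i$,
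where indices are lowered with $g_{ij}$. Zumino's one-form (see \cite{Ste})
\[
\omega=\dd\varrho\,\varrho^{-1}=\frac{q^{2-N}}{q+1}\,\dd x^i\,x_i\,\varrho^{-2}
\]
is closed and anticommutes with all $\dd x^i$. For an $N$-form $\dd^Nx\,\Phi$ and
an $(N-1)$-form $\alpha$, define
\[
\int_\varrho\dd^Nx\,\Phi=\varrho^N\av\Phi_t(\varrho),\qquad
\oint_\varrho\alpha=\int_\varrho\omega\alpha .
\]
These are the spherical integrals of \cite{Ste}, with a factor $\omega$ omitted in
the first. Forms on the sphere are generated by $t^i$ and
$\dd x^i\varrho^{-1}$. Their integrals do not depend on $\varrho$, and we drop the
subscript.

\begin{theorem}\label{stokes}
Let $q\ne0,\pm1$. For every $(N-1)$-form $\alpha$ and all integers $a<b$,
\begin{equation}\label{bdry}
(q-1)\sum_{j=a}^{b-1}\int_{q^j\varrho}\dd\alpha=
\oint_{q^b\varrho}\alpha-\oint_{q^a\varrho}\alpha .
\end{equation}
For forms on the sphere, with degrees indicated by subscripts,
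\begin{equation}\label{sph}
\int\dd\alpha_{N-1}=0,\qquad\oint\dd\alpha_{N-2}=0,\qquad
\int\alpha_j\beta_{N-j}=(-1)^{j(N-j)}\int\beta_{N-j}\,D\alpha_j .
\end{equation}
If $q$ is not a root of unity, then conversely every $N$-form on the sphere with
integral zero is exact.
\end{theorem}

\begin{proof}
Let $\alpha=\vartheta\,\Phi$, where $\vartheta$ is a product of $N-1$
differentials. Then
\[
\dd\alpha=(-1)^{N-1}\vartheta\,\dd x^i\,\partial_i\Phi,\qquad
\omega\alpha=(-1)^{N-1}\frac{q^{2-N}}{q+1}\,\vartheta\,\dd x^i\,x_i\varrho^{-2}\Phi .
\]
So Lemma \ref{div} gives
$(q-1)\int_\varrho\dd\alpha=\oint_{q\varrho}\alpha-\oint_\varrho\alpha$, and
summation gives (\ref{bdry}). On the sphere the right hand side vanishes, which is
the first equation in (\ref{sph}). The second follows from
$\omega\,\dd\alpha=-\dd(\omega\alpha)$. The third is \cite[Theorem 4.2]{Ste} for
real $q>0$. On monomials it is linear in $h$, with coefficients which are rational
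in $v$ and regular for $q^2\ne1$. It therefore specializes in the same way as
(\ref{divpol}).

Now suppose that $q$ is not a root of unity. The pairing between products of $N-1$
differentials and the $\dd x^i$ is covariant and nonzero, hence nondegenerate. So
the exact $N$-forms on the sphere are $\dd^Nx$ times the divergences
$\sum_i\partial^i\Phi_i$ with $\Phi_i\in\varrho^{1-N}A$. By covariance, these
divergences form a submodule of
$\varrho^{-N}A=\bigoplus_l\varrho^{-N-l}\cH_l$. Let $l\ge1$. We have
$\partial^Nx_n^{l-1}=0$, because the weight $le_n$ does not occur in degree $l-2$.
Since $x^N=x_n$, (\ref{der}) gives
\[
\partial^N\bigl(\varrho^{2-N-l}x_n^{l-1}\bigr)=
q^{2-N}\,\frac{q^{2-N-l}-1}{q^2-1}\,\varrho^{-N-l}x_n^l\ne0 .
\]
Hence the submodule contains every summand with $l\ge1$, and the sum of these is
the kernel of the integral.
\end{proof}

\end{document}
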